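\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\weakto}{\rightharpoonup}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[The Heikkil\"a--Pankka embedding]{The Heikkil\"a--Pankka embedding
follows from Stokes' theorem and weak compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of the theorem of Heikkil\"a and
Pankka that the de Rham algebra of a closed quasiregularly elliptic
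$n$-manifold embeds into $\bigwedge^*\R^n$. The proof needs no growth theorem
for quasiregular mappings, no Poincar\'e operator, and no weak exterior
derivatives.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give an elementary proof of the following
theorem of Heikkil\"a and Pankka \cite[Theorem 1.1]{HP}. Throughout, $n\ge 2$
and $N$ is a Riemannian $n$-manifold which is closed, connected, and oriented.

\begin{theorem}
\label{thm:main}
If there is a non-constant quasiregular mapping $\R^n\to N$, then
$H^*_\dR(N)$ embeds into $\bigwedge^*\R^n$ as a graded algebra.
\end{theorem}

Here \emph{quasiregular} means that the mapping $f$ is continuous, lies in
$W^{1,n}_\loc(\R^n,N)$, and satisfies, for some $K\ge 1$,
\begin{equation}
\label{eq:QR}
\norm{Df}^n\le KJ_f \quad\text{almost everywhere},
\end{equation}
where $\norm{\cdot}$ is the operator norm and $f^*\vol_N=J_f\,dx$. Manifolds
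$N$ as in the theorem are called \emph{quasiregularly elliptic}.

Theorem \ref{thm:main} refines a theorem of Prywes \cite{Pr}: \emph{The $k$th
Betti number of a closed quasiregularly elliptic $n$-manifold is at most
$\binom nk$.} Bounds depending on $K$ had been found by Bonk and Heinonen
\cite{BH}. The same embedding was obtained by Kangasniemi \cite{Ka} in
uniformly quasiregular dynamics, and by Berdnikov, Guth, and Manin \cite{BGM}
for Lipschitz mappings of positive asymptotic degree. The method of \cite{HP}
has since been extended to quasiregular curves \cite{He} and to quasiregular
values \cite{HK}.

The shortest earlier proof of Theorem \ref{thm:main} that we know is due to
Manin and Prywes \cite[Section 2]{MP}. It starts from the results of
\cite[Section 3]{Pr} and so, like the original proof, it rests on three
inputs.
\begin{enumerate}
\item The growth theorem of Bonk and Heinonen \cite[Theorem 1.11]{BH} shows
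that $f$ has infinite energy unless $N$ is a rational homology sphere.
\item The estimates of Iwaniec and Lutoborski \cite{IL} for Sobolev forms
provide strongly convergent potentials for weakly convergent closed forms.
\item Rickman's Hunting Lemma \cite[Lemma 5.1]{Ri} provides balls on which the
energy is large and doubling.
\end{enumerate}
We dispense with the first two inputs and prove the third in one paragraph.
From analysis we use only Stokes' theorem, Cartan's formula, H\"older's
inequality, mollification, and weak compactness in $L^p$. From topology we use
Poincar\'e duality and the finite dimensionality of $H^*_\dR(N)$.

\subsection{Smooth mappings from a ball}

We deduce Theorem \ref{thm:main} from a statement about smooth mappings with
no condition on the distortion. For a mapping $g$ from the unit ball
$B^n\subset\R^n$ to $N$, we write
\[
E(g)=\int_{B^n}\norm{Dg}^n .
\]

\begin{theorem}
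\label{thm:ball}
Suppose that $\varphi\in C_0^\infty(B^n)$ and that $g_j\colon B^n\to N$ are
smooth mappings with $0<E(g_j)<\infty$ which satisfy
\begin{equation}
\label{eq:degree}
\liminf_{j\to\infty}\frac{1}{E(g_j)}\int_{B^n}\varphi\, g_j^*\vol_N>0
\end{equation}
and
\begin{equation}
\label{eq:length-area}
\lim_{j\to\infty}\frac{1}{E(g_j)}\int_{B^n}\norm{Dg_j}^{n-1}=0.
\end{equation}
Then $H^*_\dR(N)$ embeds into $\bigwedge^*\R^n$ as a graded algebra.
\end{theorem}

Condition \eqref{eq:length-area} is modelled on the length--area condition of
Ahlfors \cite{Ah}. It holds whenever $E(g_j)\to\infty$, but it also holds for
the blow-downs of a non-constant mapping of finite energy. Hence we never need
to know whether the energy of $f$ is finite, and no growth theorem is required.

\subsection{Idea of the proof of Theorem \ref{thm:ball}}

The outline is that of Prywes \cite{Pr} and Heikkil\"a and Pankka \cite{HP}:
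normalize the pull-backs of closed forms, pass to weak limits, and evaluate the
limits at a point. That much of this scheme is independent of quasiregularity
was observed in \cite{HK}. One has to show that the limit vanishes on exact
forms and that it respects products.

The first property follows from \eqref{eq:length-area}. For the second, we
translate one factor instead of solving for a potential. If $\omega$ and $\eta$
are closed and $\psi$ is a test form, then Stokes' theorem bounds the Lipschitz
constant of
\[
y\mapsto\int\psi(x)\wedge\omega(x)\wedge\eta(x-y)
\]
in terms of Lebesgue norms of $\omega$ and $\eta$ alone. Thus $\eta$ can be
mollified at a uniformly small cost, and mollification turns weak convergence
into strong convergence. The underlying homotopy is the one in de Rham's
regularization of currents \cite[\S 15]{dR}.

\subsection{Organization of the article}

Section \ref{sec:reduction} reduces Theorem \ref{thm:main} to Theorem
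\ref{thm:ball}. Exact forms are treated in Section \ref{sec:exact} and products
in Section \ref{sec:products}. Section \ref{sec:proof} contains the proof of
Theorem \ref{thm:ball} and two remarks on its scope.

We write $B^n(a,r)$ for open Euclidean balls, and $\frac12B$ for the ball
concentric with $B$ and of half the radius. We fix a standard mollifier
$\rho_\varepsilon\ge0$ supported in $\bar B^n(0,\varepsilon)$. A \emph{test
form} is a smooth form with compact support in $B^n$, and
$\omega_j\weakto\omega$ means that
$\int\psi\wedge\omega_j\to\int\psi\wedge\omega$ for all test forms $\psi$ of
complementary degree. Constants $C$ never depend on $j$ or $\varepsilon$.

\section{Reduction of Theorem \ref{thm:main} to Theorem \ref{thm:ball}}
\label{sec:reduction}

The reduction is the following proposition. Its proof is the only place where
\eqref{eq:QR} is used.

\begin{proposition}
\label{prop:reduction}
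If $N$ is quasiregularly elliptic, then there are a function $\varphi$ and
mappings $g_j$ satisfying the hypotheses of Theorem \ref{thm:ball}.
\end{proposition}

The mappings come from rescaling on the balls given by the next lemma. Its
second case is Rickman's Hunting Lemma, which we prove by the familiar
maximization of Bloch and Zalcman; cf.\ \cite{Za}.

\begin{lemma}
\label{lem:balls}
Let $u\in L^n_\loc(\R^n)$ be non-negative and not almost everywhere zero, and
let $\mu=u^n\,dx$. Then there are a constant $D$ and balls $B_j=B^n(a_j,r_j)$
such that
\[
0<\mu(B_j)\le D\mu(\tfrac12B_j)
\qquad\text{and}\qquad
\frac1{r_j}\int_{B_j}u^{n-1}=o(\mu(B_j)).
\]
\end{lemma}

\begin{proof}
It suffices to define $B_j$ for large $j$. By H\"older's inequality,
\begin{equation}
\label{eq:holder}
\frac1r\int_A u^{n-1}\le C\mu(A)^{\frac{n-1}{n}}
\end{equation}
for every measurable subset $A$ of a ball of radius $r$.

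Suppose first that $\mu(\R^n)<\infty$, and let $B_j=B^n(0,j)$. Both $\mu(B_j)$
and $\mu(\frac12B_j)$ tend to $\mu(\R^n)>0$, so we may take $D=2$. For each
$R>0$, \eqref{eq:holder} gives
\[
\frac1j\int_{B_j}u^{n-1}
\le\frac1j\int_{B^n(0,R)}u^{n-1}
+C\mu\bigl(\R^n\setminus B^n(0,R)\bigr)^{\frac{n-1}{n}}.
\]
Letting $j\to\infty$ and then $R\to\infty$, we see that the left side tends to
zero.

Suppose next that $\mu(\R^n)=\infty$. Let $a_j$ maximize the continuous
function
\[
x\mapsto\mu\bigl(B^n(x,\tfrac14(j-\abs{x}))\bigr),\qquad \abs{x}\le j,
\]
and let $r_j=\frac12(j-\abs{a_j})$. The maximum value is $\mu(\frac12B_j)$, and
it is at least $\mu(B^n(0,j/4))$. Thus $\mu(B_j)\to\infty$, and the second
assertion follows from \eqref{eq:holder}. If $x\in B_j$, then
$j-\abs{x}\ge r_j$, so $\mu(B^n(x,r_j/4))\le\mu(\frac12B_j)$ by maximality. As
$B_j$ is covered by $D=D(n)$ such balls, $\mu(B_j)\le D\mu(\frac12B_j)$.
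\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:reduction}]
Let $f\colon\R^n\to N$ be non-constant and quasiregular. Apply Lemma
\ref{lem:balls} to $u=\norm{Df}$ and set $f_j(x)=f(a_j+r_jx)$. Fix a
non-negative $\varphi\in C_0^\infty(B^n)$ which equals $1$ on $\frac12B^n$. By
a change of variables and \eqref{eq:QR}, we have $E(f_j)=\mu(B_j)$,
\[
\int_{B^n}\varphi\,f_j^*\vol_N\ge\frac{\mu(\frac12B_j)}{K}\ge\frac{E(f_j)}{KD},
\quad\text{and}\quad
\int_{B^n}\norm{Df_j}^{n-1}=\frac1{r_j}\int_{B_j}u^{n-1}.
\]
So $(f_j)$ satisfies \eqref{eq:degree} and \eqref{eq:length-area}.

It remains to smooth $f_j$. Embed $N$ in some $\R^m$ and let $\pi$ be a smooth
retraction of a neighbourhood of $N$ onto $N$. Since $f_j$ is continuous,
$\pi\circ(\rho_\varepsilon*f_j)$ is a smooth mapping $\bar B^n\to N$ for small
$\varepsilon$, and it tends to $f_j$ uniformly and in $W^{1,n}(B^n,\R^m)$ as
$\varepsilon\to0$. The integrals of $\norm{Dg}^n$, $\norm{Dg}^{n-1}$, and
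$\varphi\,g^*\vol_N$ over $B^n$ are continuous in $g$ under this convergence.
We take $g_j=\pi\circ(\rho_{\varepsilon_j}*f_j)$, with $\varepsilon_j$ so small
that each of the three integrals changes by less than $E(f_j)/j$.
\end{proof}

\section{Normalized pull-backs of exact forms tend to zero}
\label{sec:exact}

Let $(g_j)$ be as in Theorem \ref{thm:ball}. For a smooth $k$-form $\alpha$ on
$N$, we normalize its pull-back, as in \cite{Pr,HP}, by
\[
g_j^\#\alpha=E(g_j)^{-k/n}\,g_j^*\alpha .
\]
The operator $g_j^\#$ preserves wedge products and takes closed forms to smooth
closed forms. Since $\abs{g_j^*\alpha}\le C\norm{Dg_j}^k$, the sequence
$(g_j^\#\alpha)$ is bounded in $L^{n/k}(B^n)$ for $1\le k\le n$.

\begin{lemma}
\label{lem:exact}
If $1\le k\le n$ and $\tau$ is a smooth $(k-1)$-form on $N$, then
$g_j^\#(d\tau)\weakto0$.
\end{lemma}

\begin{proof}
Fix a test form $\psi$ of degree $n-k$. Let
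$I_j=\abs{\int\psi\wedge g_j^*d\tau}$ and let $s_j$ be the norm of
$\norm{Dg_j}$ in $L^{n-1}(B^n)$. By Stokes' theorem and H\"older's inequality,
\[
I_j=\abs{\int d\psi\wedge g_j^*\tau}\le Cs_j^{k-1}.
\]
If $k<n$, H\"older's inequality alone also gives $I_j\le Cs_j^k$. We use the
first bound if $s_j\ge1$ or $k=n$, and the second otherwise. In all cases
$I_j\le Cs_j^{k-k/n}$. Hence, by \eqref{eq:length-area},
\[
\abs{\int\psi\wedge g_j^\#(d\tau)}
\le C\biggl(\frac{s_j^{n-1}}{E(g_j)}\biggr)^{k/n}\to0. \qedhere
\]
\end{proof}

\section{Weak limits of closed forms respect products}
\label{sec:products}

The following form of the div--curl lemma of Murat and Tartar is well known;
see \cite{RRT,IL}. We prove it by translation.

\begin{proposition}
\label{prop:products}
Let $k,\ell\ge1$ and $k+\ell\le n$. Let $(\omega_j)$ and $(\eta_j)$ be
sequences of smooth closed forms on $B^n$, of degrees $k$ and $\ell$, which are
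bounded in $L^{n/k}$ and $L^{n/\ell}$, respectively. If
$\omega_j\weakto\omega\in L^{n/k}$ and $\eta_j\weakto\eta\in L^{n/\ell}$, then
$\omega_j\wedge\eta_j\weakto\omega\wedge\eta$.
\end{proposition}

\begin{proof}
Fix a test form $\psi$ of degree $n-k-\ell$. For
$\abs{y}<\delta=\operatorname{dist}(\spt\psi,\partial B^n)$, let
\[
F_j(y)=\int\psi\wedge\omega_j\wedge\eta_j(\,\cdot-y).
\]
Let $\iota_i$ denote contraction with the $i$th coordinate vector. Since
$\eta_j$ is closed, Cartan's formula reads $\partial_i\eta_j=d(\iota_i\eta_j)$.
Since $\omega_j$ is closed, Stokes' theorem then gives
\[
\partial_iF_j(y)=\pm\int d\psi\wedge\omega_j\wedge(\iota_i\eta_j)(\,\cdot-y).
\]
By H\"older's inequality, $\abs{\nabla F_j}\le C$. Averaging $F_j$ against
$\rho_\varepsilon$, where $\varepsilon<\delta$, we obtain
\begin{equation}
\label{eq:mollify}
\abs{F_j(0)-\int\psi\wedge\omega_j\wedge(\rho_\varepsilon*\eta_j)}
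\le C\varepsilon .
\end{equation}

For fixed $\varepsilon$, the forms $\rho_\varepsilon*\eta_j$ are uniformly
bounded on $\spt\psi$ and converge there pointwise to $\rho_\varepsilon*\eta$.
Hence they converge in $L^{n/(n-k)}(\spt\psi)$. As $(\omega_j)$ is bounded in
the dual space $L^{n/k}$ and $\psi\wedge(\rho_\varepsilon*\eta)$ is a test
form, \eqref{eq:mollify} yields
\[
\limsup_{j\to\infty}
\abs{F_j(0)-\int\psi\wedge\omega\wedge(\rho_\varepsilon*\eta)}\le C\varepsilon .
\]
Finally, $\rho_\varepsilon*\eta\to\eta$ in $L^{n/\ell}(\spt\psi)$ as
$\varepsilon\to0$, and so $F_j(0)\to\int\psi\wedge\omega\wedge\eta$.
\end{proof}

\section{Proof of Theorem \ref{thm:ball}}
\label{sec:proof}

We now combine Lemma \ref{lem:exact} and Proposition \ref{prop:products}.

\begin{proof}[Proof of Theorem \ref{thm:ball}]
If $H^k_\dR(N)=0$ for $0<k<n$, then $1\mapsto1$ and
$[\vol_N]\mapsto dx_1\wedge\dots\wedge dx_n$ define an embedding. So we may
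assume, by Poincar\'e duality, that $[\vol_N]$ is a product of two classes of
positive degree.

We say that a class $c\in H^k_\dR(N)$ \emph{has a limit} if there is an
integrable $k$-form $L(c)$ on $B^n$ with $g_j^\#\alpha\weakto L(c)$ for one,
and hence by Lemma \ref{lem:exact} for every, $\alpha\in c$. Limits are unique
almost everywhere and linear in $c$, and $L(1)=1$. For $0<k<n$, the space
$L^{n/k}$ is reflexive and $H^k_\dR(N)$ has finite dimension. Thus, after we
pass to a subsequence, every class of each such degree $k$ has a limit in
$L^{n/k}$.

If $c$ and $c'$ have degrees $k,\ell\ge1$ with $k+\ell\le n$, then Proposition
\ref{prop:products} shows that $c\wedge c'$ has the limit
\begin{equation}
\label{eq:mult}
L(c\wedge c')=L(c)\wedge L(c').
\end{equation}
In particular $[\vol_N]$ has a limit, so $L$ is defined on all of $H^*_\dR(N)$.
Identity \eqref{eq:mult} is trivial if $k\ell=0$ or $k+\ell>n$, so it holds for
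all classes. Moreover, $\int\varphi\,L([\vol_N])>0$ by \eqref{eq:degree}.

Fix a homogeneous basis $c_1,\dots,c_m$ of $H^*_\dR(N)$, with $c_1=1$ and
$c_m=[\vol_N]$, and pointwise representatives of the forms $L(c_i)$. For
$x\in B^n$, let $\Phi_x\colon H^*_\dR(N)\to\bigwedge^*\R^n$ be the graded
linear map with $\Phi_x(c_i)=L(c_i)(x)$. By \eqref{eq:mult}, applied to the
finitely many pairs of basis elements, $\Phi_x$ is an algebra homomorphism for
almost every $x$. Since $L([\vol_N])$ is non-zero on a set of positive measure,
we may choose such an $x$ with $\Phi_x([\vol_N])\ne0$.

For each homogeneous class $c\ne0$, Poincar\'e duality gives a class $c'$ with
$c\wedge c'=[\vol_N]$. Then $\Phi_x(c)\wedge\Phi_x(c')\ne0$, so
$\Phi_x(c)\ne0$. Thus $\Phi_x$ is an embedding.
\end{proof}

Together with Proposition \ref{prop:reduction}, this proves Theorem
\ref{thm:main}.

\subsection{Remark on the local and Lipschitz versions}

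Heikkil\"a and Pankka also prove a local statement \cite[Theorem 1.3]{HP}:
\emph{The embedding exists if there are mappings $f_j\colon B^n(0,2)\to N$
satisfying \eqref{eq:QR} with a common constant $K$, for which
$\int_{B^n(0,2)}J_{f_j}\le D\int_{B^n}J_{f_j}$ and
$\int_{B^n}J_{f_j}\to\infty$.} This is contained in Theorem \ref{thm:ball}.
Indeed, the mappings $x\mapsto f_j(3x/2)$ satisfy \eqref{eq:degree} for any
non-negative $\varphi$ equal to $1$ on $B^n(0,2/3)$. Their energies tend to
infinity, which gives \eqref{eq:length-area} by H\"older's inequality, and they
can be smoothed as in Section \ref{sec:reduction}.

Similarly, let $f\colon\R^n\to N$ be Lipschitz and suppose that
$\int_{B^n(0,R_j)}J_f\ge bR_j^n$ for some $b>0$ and radii $R_j\to\infty$. The
mappings $x\mapsto f(R_jx)$ have energy comparable to $R_j^n$ and Jacobian
bounded by $CR_j^n$. So they satisfy \eqref{eq:length-area}, and also
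\eqref{eq:degree} if $\varphi$ is close enough to $1$ in $L^1(B^n)$. We recover
the embedding of Berdnikov, Guth, and Manin \cite{BGM}.

\subsection{Remark on quasiregular curves}

Let now $\dim N\ge n$, and let $\theta$ be a closed $n$-form on $N$ whose class
is a sum of products of classes of positive degree. Suppose that
$f\in W^{1,n}_\loc(\R^n,N)$ is continuous and non-constant, and that
$\norm{Df}^n\,dx\le Kf^*\theta$ almost everywhere. The argument above, with
$\theta$ in place of $\vol_N$, gives a graded algebra homomorphism
$\Phi_x\colon H^*_\dR(N)\to\bigwedge^*\R^n$ with $\Phi_x([\theta])\ne0$. The
only change is that we set $L=0$ in degrees above $n$ and on a complement of
the span of such products in $H^n_\dR(N)$. This is a theorem of Heikkil\"a
\cite[Theorem 1.2]{He} when $f$ has infinite energy. The assumption on the
energy was removed by Ikonen in a separate work; see the account in
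\cite[Section 1.2]{HK}. Here Lemma \ref{lem:balls} covers both cases.

\end{document}
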